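\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\MT}{\operatorname{MT}}
\newcommand{\Min}{\operatorname{Min}}

\begin{document}

\title[Twisted Schur polynomials and real rational functions]
{Twisted Schur polynomials and real rational functions with prescribed critical points}
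\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the odd Schur polynomials in two variables to a one-parameter family,
defined in a quantum plane whose generators invert the parameter. As an
application, we show that they count real rational functions with prescribed
critical points, with signs and separately for each winding number. The resulting
lower bound contains that of Mukhin and Tarasov. Moreover, we decide whether the
Mukhin--Tarasov bound is sharp for rational functions. It is the exact minimum
whenever some real critical point has odd multiplicity. It is not sharp in general:
there are problems on which it vanishes while the minimum is arbitrarily large.
\end{abstract}
\maketitle

\section{Introduction}

Rational functions of degree $d$ with prescribed critical points, taken up to a
M\"obius transformation of the target, are the solutions of a Schubert problem for
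pencils of polynomials. Their number is computed by Schur polynomials \cite{EH}.
If the critical points are real, then so are all the solutions. This was proved by
Eremenko and Gabrielov \cite{EG1}, and for all Grassmannians by Mukhin, Tarasov and
Varchenko \cite{MTV}. If the critical points are only symmetric about the real
axis, the number of real solutions depends on their position, and one asks for its
least value.

The first lower bounds came from the degree of the real Wronski map
\cite{EG2,EG3,SS}. They allow at most two conditions that are not simple, and they
do not depend on the number of real critical points. The experiments of Hein,
Hillar and Sottile \cite{HHS} showed that the minimum does depend on this number.
Mukhin and Tarasov \cite{MT} then found a bound for arbitrary conditions, as the
signature of a Hermitian form. Levinson and Purbhoo \cite{LP} interpreted it as a
topological degree, and proved that it is attained in several cases with simple
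conditions. Mukhin and Tarasov observed that their bound is not always sharp and
raised the problem of improving it, but also that it matches all available data
for pencils. To our knowledge, it has remained open whether it is sharp for pencils.

Our tool comes from algebraic combinatorics. In \cite{Li}, Li weights words by
$q$ to the number of their inversions, so that the Knuth relations survive up to a
power of $q$, and maps the resulting algebra of tableaux to the $q$-commuting
variables of Thibon and Ung \cite{TU}. At $q=-1$ this yields the odd Schur functions
of Ellis and Khovanov \cite{EK} with their signed multiplication rules \cite{Ell}.
We use the same twist in two variables, with one change: each variable inverts the
parameter. A Schur basis with a signed Pieri rule then exists for generic $q$. The
signs in this rule turn out to be signs of Jacobians, and the parameter records
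how often a real rational function winds around the real circle.

In this way we attach an explicit Laurent polynomial to every ramification
pattern. Its coefficients bound from below the number of real solutions of each
winding number (Theorem \ref{main}), and its value at $\sqrt{-1}$ gives the
Mukhin--Tarasov bound. We then answer the question of sharpness. The
Mukhin--Tarasov bound is the exact minimum whenever some real critical point has odd
multiplicity, whatever the other multiplicities are (Theorem \ref{sharp}). It fails
in general, and by an unbounded amount (Theorem \ref{notsharp}). For instance,
there is a problem of degree $14$ for which it is zero, although every instance
has at least four real solutions. When all real multiplicities are even, we
determine the exact minimum only in the cases listed in Theorem \ref{sharp}.

Several of the geometric ideas are borrowed. Counting with signs and computing by
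degeneration follows \cite{EG3,LP}, and collisions of ramification points are
studied in \cite{EH,Sp}. The winding number is essentially the Cauchy index, a
classical invariant of real rational functions \cite{Br}. Configurations on a
circle orthogonal to the real line appear in \cite{EG4,Pu}.

The sections are arranged as follows. Section 2 fixes notation and states the
results we quote. Section 3 constructs the twisted Schur polynomials. Section 4
defines the signed count and identifies it with a coefficient in their algebra.
Section 5 finds the least number of real solutions, and Section 6 treats even
multiplicities and gives the counterexamples.

\section{Pencils of polynomials and rational functions}

\subsection{Partitions and pencils}
All partitions $\la=(\la_1,\la_2)$ have at most two parts, and $(a)$ means $(a,0)$.
The \emph{exponents} of $\la$ are $e_1=\la_1+1$ and $e_2=\la_2$. Let $S_\la$ be the
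ordinary Schur polynomial in two commuting variables, and put
$\chi_a(u)=S_{(a)}(u,u^{-1})$. Then
\begin{equation}\label{cg}
\chi_a\chi_{a'}=\chi_{|a-a'|}+\chi_{|a-a'|+2}+\cdots+\chi_{a+a'},\qquad
\chi_B(u^2)=\sum_{j=0}^B(-1)^{B-j}\chi_{2j}(u).
\end{equation}

A \emph{pencil} is a two-dimensional subspace $V\subset\C[t]$. It is \emph{real} if
it has a real basis. Its \emph{Wronskian} $W=f_1'f_2-f_1f_2'$ depends on the basis
$f_1,f_2$ only through a scalar. We say that $V$ has \emph{type} $\la$ at $z\in\C$
if the orders of vanishing of its nonzero elements at $z$ are $e_1$ and $e_2$. In
that case $W$ vanishes at $z$ to order exactly $|\la|$.

Let $U_\la(z)$ be the open set of pencils which have a basis
\begin{equation}\label{chart}
g_i=(t-z)^{e_i}+\sum_{j\notin\{e_1,e_2\}}\gamma_{ij}(t-z)^j,\qquad i=1,2.
\end{equation}
This basis is unique. Let $E_\la^z(V)\in\C^{|\la|}$ be the list of the
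$\gamma_{ij}$ with $j<e_i$, first those with $i=1$ and then those with $i=2$, each
group by decreasing $j$. Then $V$ has type $\la$ at $z$ if and only if
$V\in U_\la(z)$ and $E^z_\la(V)=0$. For $\la=(1)$, expanding the Wronskian of
\eqref{chart} gives
\begin{equation}\label{simple}
E^z_{(1)}(V)=2W(z)/W'(z).
\end{equation}

The \emph{cell} $\Omega^\nu$ consists of the pencils with a basis of degrees
$\nu_1+1$ and $\nu_2$. Their Wronskians have degree $|\nu|$. The cell lies in
$U_\nu(0)$, and we use $E_\nu^0$ as its coordinates. The basis \eqref{chart} of
$V\in\Omega^\nu$ in this chart is monic. We denote it by $f_1,f_2$.

A \emph{marked set} $C$ is a finite set of points $\zeta\in\C$, each carrying a
partition $\la^\zeta$. Put $|C|=\sum|\la^\zeta|$. For $|\nu|=|C|$, a \emph{solution}
of $C$ in $\Omega^\nu$ is a pencil of type $\la^\zeta$ at every $\zeta$. Its
\emph{multiplicity} is its multiplicity as a zero of the equations
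$E^\zeta_{\la^\zeta}$, and it is \emph{simple} if this is $1$. We quote two results.

\begin{theorem}\label{known}
Let $C$ be a marked set and $|\nu|=|C|$.

(1) \cite{EH} The solutions in $\Omega^\nu$ are finite in number. Counted with
multiplicity, their number is the coefficient of $S_\nu$ in
$\prod_\zeta S_{\la^\zeta}$.

(2) \cite{EG1,MTV} If all points of $C$ are real, then all solutions are real and
simple.
\end{theorem}

We will often take limits in a Grassmannian of polynomials of bounded degree. The
Wronskian is continuous there, up to scalars. In a limit, types can only grow and
the partition of the cell can only shrink. Hence a type, or a cell, is preserved
whenever the limiting Wronskian shows that its size is preserved.

\subsection{Real rational functions}
A \emph{class} of rational functions of degree $d$ is an orbit under composition
with M\"obius transformations of the target. The class of $f_1/f_2$, with $f_1,f_2$
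coprime, corresponds to the pencil $\langle f_1,f_2\rangle$. A critical point of
multiplicity $a$ is a point of type $(a)$. If $\infty$ has multiplicity $a\ge0$,
the pencil lies in $\Omega^{(d-1,d-1-a)}$. A class is \emph{real} if its pencil is.

Fix sequences of positive integers $\ba=(a_1,\dots,a_r)$ and $\bb=(b_1,\dots,b_c)$
with
\[a_1+\cdots+a_r+2(b_1+\cdots+b_c)=2d-2 .\]
A \emph{configuration} consists of real points $z_1<\cdots<z_r$ and distinct points
$w_1,\dots,w_c$ in the lower half-plane. We consider the classes of degree $d$ with
a critical point of multiplicity $a_i$ at $z_i$ and of multiplicity $b_j$ at $w_j$
and at $\bar w_j$. Let $\Min(\ba;\bb)$ be the least number of real classes, counted
with multiplicity, over all configurations. A real M\"obius change of variable
preserves this count, so we may also move one of the $z_i$ to $\infty$.

Let $\MT(\ba;\bb)$ be the coefficient of $\chi_0$ when
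$\prod_i\chi_{a_i}(u)\prod_j\chi_{b_j}(u^2)$ is expanded in the $\chi_a(u)$. For
pencils, the bound of Mukhin and Tarasov \cite{MT} reads
\begin{equation}\label{mt}
\Min(\ba;\bb)\ge|\MT(\ba;\bb)|.
\end{equation}

Given a configuration, every real class has a real representative $f$ that
preserves orientation at the noncritical point $\infty$. The degree of
$f:\RP\to\RP$ is the \emph{winding number} of the class.

\section{Odd Schur polynomials and their twisted analogue}

\subsection{The twisted quantum plane}
Let $\cR=\Z[v,v^{-1}]$ and $q=-v^{-2}$. Let $\cP$ be the ring generated by $\cR$
and $x_1,x_2$, with the relations
\[x_2x_1=x_1x_2\,q,\qquad x_iv=v^{-1}x_i\quad(i=1,2).\]
The first relation is that of the quantum plane in \cite{Li,TU}, where $q$ is
central. We give $x_1,x_2$ degree one, and put
\[y=x_2x_1v=-x_1x_2v^{-1}.\]

\begin{lemma}\label{plane}
The monomials $x_1^ix_2^j$ form a basis of $\cP$ as a right $\cR$-module. The
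elements $x_1^2$ and $x_2^2$ are central. The element $y$ commutes with $v$,
anticommutes with $x_1$ and $x_2$, and satisfies $y^2=-x_1^2x_2^2$.
\end{lemma}
\begin{proof}
The ring $\cP$ is an iterated skew polynomial ring. We adjoin $x_1$ to $\cR$ along
the automorphism $v\mapsto v^{-1}$, and then $x_2$ along the automorphism
$v\mapsto v^{-1}$, $x_1\mapsto x_1q^{-1}$. This gives the basis. Next,
$x_2x_1^2=x_1x_2qx_1=x_1x_2x_1q^{-1}=x_1^2x_2$, and likewise $x_2^2x_1=x_1x_2^2$.
The two expressions for $y$ then give $yx_1=x_1^2x_2v^{-1}=-x_1y$,
$x_2y=x_1x_2^2v=-yx_2$ and $y^2=-x_1^2x_2^2$.
\end{proof}

\begin{definition}
Put $h_a=\sum_{i=0}^ax_1^ix_2^{a-i}$ and
$\bar h_b=\sum_{i=0}^bx_1^{2i}x_2^{2b-2i}$, with $h_{-1}=\bar h_{-1}=0$. The
\emph{twisted Schur polynomial} of $\la$ is
\[s_\la=(-1)^{\binom{\la_2}{2}}\,h_{\la_1-\la_2}\,y^{\la_2}.\]
\end{definition}

The term of $s_\la$ of highest degree in $x_1$ is $x_1^{\la_1}x_2^{\la_2}$ times a
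unit of $\cR$. So the $s_\la$ form a basis of the right $\cR$-module $\Lambda$ that
they span.

\begin{proposition}[Twisted Pieri rules]\label{pieri}
For every $\la$,
\begin{equation}\label{pierieq}
s_\la h_1=(-1)^{\la_2}s_{\la+(1,0)}+s_{\la+(0,1)}v^{-1},\qquad
s_\la y=(-1)^{\la_2}s_{\la+(1,1)},
\end{equation}
where $s_{\la+(0,1)}=0$ if $\la_1=\la_2$. Moreover, $\Lambda$ is the subring
generated by $v^{\pm1}$, $h_1$ and $y$. It contains the central elements $\bar h_b$,
and
\begin{equation}\label{even}
h_{2b}=\bar h_b-\bar h_{b-1}yv,\qquad \bar h_b=\sum_{j=0}^bh_{2b-2j}(yv)^j .
\end{equation}
\end{proposition}
\begin{proof}
We have $h_ax_2=h_{a+1}-x_1^{a+1}$ and $h_ax_1=x_1^{a+1}+h_{a-1}x_2x_1$. Adding
these gives
\begin{equation}\label{rec}
h_ah_1=h_{a+1}+h_{a-1}yv^{-1}.
\end{equation}
Since $y$ anticommutes with $h_1$, the first rule follows, and the second holds by
definition. Thus $\Lambda$ is stable under right multiplication by the three
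generators, and by \eqref{rec} every $s_\la$ lies in the ring they generate.
Separating even and odd powers in $h_{2b}$ gives
$h_{2b}=\bar h_b+\bar h_{b-1}x_1x_2$. This is the first formula in \eqref{even},
and the second follows by iteration.
\end{proof}

\begin{remark}
At $v=1$ the variables anticommute. The sign in \eqref{pierieq} counts the boxes
below the new one, that is, the new inversions of a standard tableau. So we recover
the odd Pieri rule of \cite[\S5.2]{Li}, and $s_\la$ becomes the odd Schur function in
two variables.
\end{remark}

\subsection{The winding polynomial}

\begin{definition}
The \emph{winding polynomial}
$\cN(\ba;\bb)=\sum_\delta\cN_\delta v^\delta\in\cR$ is $v$ times the right
coefficient of $s_{(d-1,d-1)}$ in
\[h_{a_1}\cdots h_{a_r}\,\bar h_{b_1}\cdots\bar h_{b_c}.\]
We write $\|\cN\|=\sum_\delta|\cN_\delta|$.
\end{definition}

\begin{proposition}\label{spec}
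At $v=\pm\ii$ the absolute value of $\cN(\ba;\bb)$ is $|\MT(\ba;\bb)|$. In
particular, $\|\cN\|\ge|\MT|$.
\end{proposition}
\begin{proof}
The left ideal $\cP(v^2+1)$ is two-sided, and the quotient by it is free on the
monomials as a right $\Z[\ii]$-module. There $q=1$, so $x_1$ and $x_2$ commute. The
elements $h_a$, $\bar h_b$ and $s_\la$ become $S_{(a)}(x_1,x_2)$,
$S_{(b)}(x_1^2,x_2^2)$ and $\pm S_\la(x_1,x_2)v^{\la_2}$. Now compare coefficients
of $S_{(d-1,d-1)}$.
\end{proof}

\begin{example}\label{ex1}
Let $\ba=(1,1,1,1)$ and $\bb=(1,1)$, so $d=5$. We have
$h_1^2=\bar h_1+y(v^{-1}-v)$ and $s_{(4,4)}=y^4$. By \eqref{even}, the coefficients
of $y^4$ in $\bar h_1^2y^2$, $\bar h_1^3y$ and $\bar h_1^4$ are $v^2-1$, $v^3-2v$ and
$v^4-3v^2+2$. Expanding $h_1^4\bar h_1^2$ gives $\cN=v-v^{-1}$.
\end{example}

\section{Signed counts and their twisted analogue}

\subsection{The definition of the count}
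A marked set $C$ is \emph{real} if it is stable under conjugation and conjugate
points carry the same partition. List its real points $z_1<\cdots<z_r$, and its
points $w_1,\dots,w_c$ in the lower half-plane. Omitting the partitions from the
notation, put
\[F_C=(E^{z_1},\dots,E^{z_r},E^{w_1},\dots,E^{w_c}).\]
We identify $\C$ with $\R^2$ by real and imaginary parts. For $|\nu|=|C|$, this is
a map from an open subset of $\Omega^\nu(\R)=\R^{|\nu|}$ to $\R^{|\nu|}$, and its
zeros are the real solutions. They are isolated, so each has a local degree
$\deg_VF_C$. The equations at a nonreal point form a block of even size, which can
be moved without changing this degree. A small regular value of $F_C$ has at most
as many preimages near $V$ as the multiplicity of $V$. Hence $|\deg_VF_C|$ is at
most that multiplicity.

Consider a continuous map from an arc to $\RP$ that is finite at the endpoints. Its
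\emph{index} is its intersection number with $\infty$, a passage from $+\infty$ to
$-\infty$ counting $+1$. The index is stable under uniformly small changes of the
map. For real $V\in\Omega^\nu$, let $I(V)$ be the index of $f=f_1/f_2$ on a large
interval. The degree of $f:\RP\to\RP$ is then $I(V)+1$ if $\nu_1-\nu_2$ is even,
and $I(V)$ otherwise.

\begin{definition}
For a real marked set $C$, put
\[N^\nu(C)=\sum_V\deg_V(F_C)\,v^{I(V)}\in\cR,\qquad
Z(C)=\sum_{|\nu|=|C|}s_\nu N^\nu(C)\in\Lambda,\]
where $V$ runs over the real solutions in $\Omega^\nu$.
\end{definition}

\begin{lemma}\label{inv}
The polynomial $N^\nu(C)$ depends only on $\nu$, the ordered list of partitions at
the real points, and the partitions at the nonreal points.
\end{lemma}
\begin{proof}
Two marked sets with the same data are joined by a path $C_\tau$ of such sets. Let
$\Sigma\subset\Omega^\nu(\R)\times[0,1]$ be the set of real solutions along the
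path. A limit of solutions has the prescribed Wronskian, so it lies in $\Omega^\nu$
and has the prescribed types. Thus $\Sigma$ is compact.

On $\Sigma$, the greatest common divisor of $f_1$ and $f_2$ is
$\prod_\zeta(t-\zeta)^{\la_2^\zeta}$. Dividing by it gives a continuous family of
coprime pairs of fixed degrees. So $I$ is locally constant on $\Sigma$, and
homotopy invariance of the degree applies to each of its level sets.
\end{proof}

\subsection{Collisions}
The next result says that the count can be computed cluster by cluster.

\begin{proposition}\label{collide}
Let $C$ be a real marked set, let $z_0\notin C$, and let $Y$ be a marked set with
$|Y|=n$. Let $C_\ep$ be obtained from $C$ by adding the points $z_0+\ep Y$ and their
conjugates, where $\ep>0$ is small. For $|\kappa|=n$, let $C[\kappa]$ be obtained
from $C$ by adding $z_0$ and $\bar z_0$, marked with $\kappa$.

(1) Suppose that $z_0$ and $Y$ are real. Put
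$\eta=\prod(-1)^{|\la^z|}$, over the real points $z>z_0$ of $C$. Then
\[N^\nu(C_\ep)=\sum_\kappa N^\nu(C[\kappa])\cdot N^\kappa(Y)\big|_{v\mapsto v^\eta}.\]

(2) Suppose that $\operatorname{Im}z_0<0$, and let $k_\kappa$ be the coefficient of
$S_\kappa$ in $\prod_{\zeta\in Y}S_{\la^\zeta}$. Then
\[N^\nu(C_\ep)=\sum_\kappa k_\kappa N^\nu(C[\kappa]).\]

(3) In either case, suppose that the real solutions of all $C[\kappa]$ and the
solutions of $Y$ are simple. Then the real solutions of $C_\ep$ are simple. They
correspond bijectively to the triples $(\kappa,V_0,V_\infty)$, where $V_0$ is a
real solution of $C[\kappa]$ in $\Omega^\nu$, and $V_\infty$ is a solution of $Y$
in $\Omega^\kappa$, required to be real in case (1).
\end{proposition}
\begin{proof}
For a pencil $V$, put $V^\ep=\{g(z_0+\ep t):g\in V\}$.

\emph{Step 1: limits.} Take real solutions $V$ of $C_\ep$ along a sequence
$\ep\to0$. After passing to a subsequence, $V\to V_0$ and $V^\ep\to V_\infty$. The
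limiting Wronskians show that $V_0$ solves some $C[\kappa]$ in $\Omega^\nu$, and that
$V_\infty$ solves $Y$ in some $\Omega^{\kappa'}$, with $|\kappa|=|\kappa'|=n$.

We claim that $\kappa=\kappa'$. Let $\Delta_\rho$ be the Pl\"ucker coordinate
belonging to the exponents of $\rho$, taken in powers of $t-z_0$ for $V$ and in
powers of $t$ for $V^\ep$. Passing from $V$ to $V^\ep$ multiplies $\Delta_\rho$ by
$\ep^{|\rho|+1}$. So $V$ and $V^\ep$ determine the same point
$[\Delta_\rho]_{|\rho|=n}$ of projective space. Among these coordinates, only
$\Delta_\kappa$ is nonzero for $V_0$, and only $\Delta_{\kappa'}$ is nonzero for
$V_\infty$. This proves the claim.

\emph{Step 2: degrees.} Fix $\kappa$, with exponents $e_1,e_2$. Let $\mathbb K=\R$ in
case (1) and $\mathbb K=\C$ in case (2). For $V\in U_\kappa(z_0)$, write
$E(V)=E^{z_0}_\kappa(V)$, and let $D_\ep$ be the diagonal matrix with entries
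$\ep^{e_i-j}$, $j<e_i$.

For $\xi\in\mathbb K^n$, let $V(\ep,\xi)\in U_\kappa(0)$ be the pencil whose
coefficients with $j<e_i$ are $\xi$, and whose coefficients with $j>e_i$ are
$\ep^{j-e_i}\gamma_{ij}(V)$. Then $V(0,\xi)$ is the point $\xi$ of $\Omega^\kappa$,
while $V(\ep,D_\ep^{-1}E(V))=V^\ep$. Let $G(\ep,V,\xi)$ be the equations of $Y$
evaluated at $V(\ep,\xi)$. In case (1) we list them as in $F_Y$. Write
$F_{C[\kappa]}=(H_1,E,H_2)$, and put
\[\Psi_\ep(V,\xi)=\big(H_1(V),\ E(V)-D_\ep\xi,\ H_2(V),\ G(\ep,V,\xi)\big).\]

At $\ep=0$ the variables separate. The zeros of $\Psi_0$ are the pairs
$(V_0,V_\infty)$, and the local degree at such a pair is the product of the two
local degrees. In case (2) the second factor is the multiplicity of $V_\infty$,
since the equations of $Y$ are holomorphic. Choose disjoint small balls around
these zeros, for all $\kappa$. By Step 1, for small $\ep>0$ the real solutions of
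$C_\ep$ correspond bijectively to the zeros of $\Psi_\ep$ in the balls. In each
ball, the degrees of these zeros add up to the degree of $\Psi_0$.

For $\ep>0$, make the orientation-preserving substitution
$\xi'=\xi-D_\ep^{-1}E(V)$. The second block of $\Psi_\ep$ becomes $-D_\ep\xi'$.
Shrinking $\xi'$ to zero inside $G$ is a homotopy that does not change the zeros.
After it, $G$ consists of the equations of $V$ at the points $z_0+\ep Y$, up to
positive factors. Exchanging the second and fourth blocks contributes the sign
$(-1)^{\dim_\R\mathbb K^n}$, and so does $\det(-D_\ep)$. Hence the local degree of
$\Psi_\ep$ equals that of $F_{C_\ep}$. The same operations show that their
Jacobians are invertible together. So (3) follows from the implicit function
theorem.

\emph{Step 3: indices.} Let $V\to V_0$ and $V^\ep\to V_\infty$ as in Step 1. In case
(2), $V$ and $V_0$ have the same real base points, with the same orders. So
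$f_1/f_2$ converges uniformly as a map $\RP\to\RP$, and $I(V)=I(V_0)$ for small
$\ep$. With Theorem \ref{known}(1), this proves (2).

In case (1), let $g=g_1/g_2$ be formed from the basis \eqref{chart} in
$U_\kappa(z_0)$. For $V_0$, the Wronskian of $g_1,g_2$ is positive just to the right
of $z_0$, where that of $f_1,f_2$ has sign $\eta$. So $\deg f=\eta\deg g$ on $\RP$,
for $V_0$ and for $V$ near it. With $u=t-z_0$ we have
\[g_2/u^{e_2}=1+\sum_{j>e_2}\gamma_{2j}u^{j-e_2}+\sum_{j<e_2}\xi_{2j}(\ep/u)^{e_2-j},\]
and the coefficients are bounded along the sequence. Fix $\rho$ small and $T$
large. Then $g$ has no pole in $\ep T\le|u|\le\rho$, and the function $g$ of $V_0$
has none in $|u|\le\rho$.

On the arc $|u|\ge\rho$ through $\infty$, the map $g$ converges uniformly to that
of $V_0$. On $[-T,T]$, the map $t\mapsto\ep^{e_2-e_1}g(z_0+\ep t)$ converges
uniformly to the function $f$ of $V_\infty$. In both cases one first cancels the
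base points on the arc, whose positions and orders are fixed. Adding indices gives
$\deg g(V)=\deg g(V_0)+I(V_\infty)$. Therefore $I(V)=I(V_0)+\eta I(V_\infty)$, which
proves (1).
\end{proof}

\subsection{The product formula}
Write $Z(\la,\mu,\dots)$ for $Z(C)$ when $C$ consists of real points marked, from
left to right, by $\la,\mu,\dots$. Write $\pi_\mu$ for $Z(C)$ when $C$ is one
conjugate pair marked by $\mu$. Clearly $Z(\la)=s_\la$: put the point at $0$, so
that $F_C$ is the identity of $\Omega^\la$.

\begin{lemma}\label{basic}
We have
\[Z(\la,(1))=s_\la h_1,\qquad Z(\la,(1,1))=\pm s_{\la+(1,1)},\qquad
\pi_{(1)}=\bar h_1,\qquad \pi_{(1,1)}=x_1^2x_2^2.\]
\end{lemma}
\begin{proof}
In each case, Theorem \ref{known}(1) shows which cells contain a solution, and that
it is unique and simple.

Put $\la$ at $0$ and $(1)$ at $z>0$. The solutions in $\Omega^{\la+(1,0)}$ and
$\Omega^{\la+(0,1)}$ are
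\[\langle t^{e_1+1}+\beta t^{e_1},\ t^{e_2}\rangle\quad\text{and}\quad
\langle t^{e_1},\ t^{e_2+1}+\beta t^{e_2}\rangle\]
for suitable $\beta$. Both Wronskians have the form $t^{|\la|}(At+A'\beta)$ with
$A,A'>0$, so $\beta<0$. By \eqref{simple}, $\partial E^z_{(1)}/\partial\beta>0$.
The equations $E^0_\la$ vanish when only $\beta$ varies, so the Jacobian is block
triangular. Let $\gamma_{ij}$ denote the coordinates of the cell.

In the first case, $E_\la^0$ consists of the $\la_1$ entries $\gamma_{1j}/\beta$
and the $\la_2$ entries $\gamma_{2j}$. Moving $\beta$ from the first coordinate to
the last contributes $(-1)^{\la_1+\la_2}$. So the degree is $(-1)^{\la_2}$. Here $f$
is a polynomial, and $I=0$.

In the second case, the basis \eqref{chart} is $g_1=f_1-(\gamma_{1e_2}/\beta)f_2$,
$g_2=f_2/\beta$. In the coordinates other than $\beta$, the differential of $E^0_\la$
is diagonal, with one entry $-1/\beta$, with $\la_2$ entries $1/\beta$, and with
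ones elsewhere. Moving $\beta$ to the end contributes $(-1)^{\la_2}$. So the degree
is $+1$. Here $A<A'$, so the pole $-\beta$ of $f=t^{e_1-e_2}/(t+\beta)$ lies in
$(0,z)$, where $f$ decreases. Thus $I=-1$. Comparison with \eqref{pierieq} gives the
first formula.

For $(1,1)$ at $z$, the solution is $(t-z)\langle t^{e_1},t^{e_2}\rangle$. It has
index $0$, which gives the second formula.

Now take the pair $\pm\ii$. The map $(\alpha,\beta)\mapsto-\ii\alpha+\beta$ from
$\R^2$ to $\C$ preserves orientation. On $\Omega^{(2)}$ and $\Omega^{(1,1)}$, the
monic Wronskians are
\[t^2+\tfrac23\gamma_{12}t+\tfrac13\gamma_{11}\quad\text{and}\quad
t^2+2\gamma_{20}t-\gamma_{10}.\]
In both cases the coordinates map to the two coefficients with positive
determinant. By \eqref{simple}, both solutions for the partition $(1)$ have degree
$+1$. They are $f=t^3+3t$ and $f=t-1/t$, of indices $0$ and $1$. Hence
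$\pi_{(1)}=h_2+yv=\bar h_1$.

For the partition $(1,1)$, the solution is
$(t^2+1)\langle t,1\rangle\in\Omega^{(2,2)}$, of index $0$. The equations are
$f_1(-\ii)$ and $f_2(-\ii)$, up to an invertible complex matrix. Each
$f_i(-\ii)$ is a constant plus $-\ii\gamma_{i1}+\gamma_{i0}$, so the degree is $+1$.
Thus $\pi_{(1,1)}=s_{(2,2)}=x_1^2x_2^2$.
\end{proof}

\begin{theorem}\label{main}
Let $C$ be the marked set of any configuration for $(\ba;\bb)$. For every
$\delta\in\Z$, the sum of $\deg_VF_C$ over the real classes of winding number
$\delta$ equals $\cN_\delta$. Consequently there are at least $|\cN_\delta|$ real
classes of winding number $\delta$, counted with multiplicity, and
\[\Min(\ba;\bb)\ \ge\ \|\cN(\ba;\bb)\|\ \ge\ |\MT(\ba;\bb)|.\]
\end{theorem}
\begin{proof}
Define a second product on $\Lambda$ by
\[(s_\la\phi(v))*(s_\mu\psi(v))=Z(\la,\mu)\,\phi\big(v^{(-1)^{|\mu|}}\big)\psi(v),
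\qquad\phi,\psi\in\cR .\]
By Lemma \ref{inv} we may let any two adjacent real points collide. Proposition
\ref{collide}(1) then shows that $Z(\la,\mu,\rho)$ equals both $(s_\la*s_\mu)*s_\rho$
and $s_\la*(s_\mu*s_\rho)$. So $*$ is associative, with unit $1$.

Likewise, a conjugate pair may be contracted to any place on the real line. Hence,
for every real marked set with partitions $\la^i$ at the real points and $\mu^j$ at
the pairs,
\begin{equation}\label{prod}
Z(C)=s_{\la^1}*\cdots*s_{\la^r}*\pi_{\mu^1}*\cdots*\pi_{\mu^c},
\end{equation}
and each $\pi_\mu$ commutes with each $s_\la$ under $*$.

We show that $*$ is the product of $\Lambda$. By Lemma \ref{basic}, right
multiplication by $h_1$ is the same for both products. In particular
$\pi_{(1)}-h_1*h_1=y(v-v^{-1})$, so this element commutes with $h_1$ under $*$.
Moving $v-v^{-1}$ past $h_1$ changes its sign, and $\Lambda$ is free over the domain
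$\cR$. It follows that $h_1*y=-y*h_1$.

By Lemma \ref{basic}, $s_\la*y=\epsilon_\la s_{\la+(1,1)}$ with $\epsilon_\la=\pm1$
and $\epsilon_\emptyset=1$. Expanding $(s_\la*y)*h_1=-(s_\la*h_1)*y$ by
\eqref{pierieq} gives $\epsilon_{\la+(1,0)}=\epsilon_\la$ and
$\epsilon_{\la+(0,1)}=-\epsilon_\la$. So $\epsilon_\la=(-1)^{\la_2}$, as in
\eqref{pierieq}. The two associative products therefore agree for right
multiplication by $v^{\pm1}$, $h_1$ and $y$. These generate $\Lambda$, so the
products are equal.

By Proposition \ref{collide}(2) and \eqref{prod}, the linear map
$S_\mu\mapsto\pi_\mu$ is a ring homomorphism. By Lemma \ref{basic}, it agrees with
the substitution $x_i\mapsto x_i^2$ on the generators $S_{(1)}$ and $S_{(1,1)}$.
Hence $\pi_{(b)}=\bar h_b$, and for our configuration
\[Z(C)=h_{a_1}\cdots h_{a_r}\bar h_{b_1}\cdots\bar h_{b_c}.\]
In $\Omega^{(d-1,d-1)}$ the winding number is $I(V)+1$. Taking the coefficient of
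$s_{(d-1,d-1)}$ proves the first claim. The inequalities follow from the bound on
local degrees and from Proposition \ref{spec}.
\end{proof}

For instance, in Example \ref{ex1} every configuration has a real class of winding
number $1$ and one of winding number $-1$.

\section{Application to the least number of real solutions}

\subsection{Four points on a circle}
We first solve a problem with three finite points and $\infty$. Fix $\nu$, and put
$a'=\nu_1-\nu_2$. Mark $0$ with $\la$ and $\pm\ii$ with $\mu$, where
$|\la|+2|\mu|=|\nu|$. Put $a=\la_1-\la_2$ and $B=\mu_1-\mu_2$. Then $a+a'$ is even.
Define
\[J(a,B)=\{j\in\Z:\ |a-a'|\le2j\le a+a',\ j\le B\},\qquad
\sigma(a,B)=\sum_{j\in J(a,B)}(-1)^{B-j}.\]
Since $J(a,B)$ is an interval, $\sigma(a,B)$ is $0$ or $\pm1$.

\begin{lemma}\label{four}
All solutions of this problem in $\Omega^\nu$ are simple, and exactly
$|\sigma(a,B)|$ of them are real.
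\end{lemma}
\begin{proof}
The marked points lie on the imaginary axis. Apply Theorem \ref{known} after the
substitution $t\mapsto\ii t$. All solutions are simple, and stable under
$g(t)\mapsto\overline{g(-\bar t)}$. By \eqref{cg}, their number is $|J(a,B)|$. In
particular, a real solution is stable under $t\mapsto-t$.

At most one solution has this symmetry. Indeed, divide such a solution by its base
factor $t^{\la_2}(t^2+1)^{\mu_2}$. The resulting pencil is still symmetric, has no
base point, and has Wronskian $W=t^a(t^2+1)^B$. It is the solution space of an
equation
\[\varphi''-\frac{W'}{W}\varphi'+\Theta\varphi=0\]
with $\Theta$ rational. Near any point, substitute an element $\varphi$ that does
not vanish there. This shows that $\Theta$ has at most simple poles, all among
$0,\pm\ii$. At infinity, $\Theta=kt^{-2}+O(t^{-3})$, where $k$ is the product of the
two degrees occurring in the pencil, and so is fixed. Hence
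$\Theta=(kt+\theta)/(t(t^2+1))$ for some $\theta$. The symmetry makes $\Theta$ even.
So $\theta=0$, and the pencil is determined.

There is thus at most one real solution. The others come in conjugate pairs, so
there is one exactly when $|J(a,B)|$ is odd, that is, when $\sigma(a,B)\ne0$.
\end{proof}

\subsection{The exact minimum}

\begin{theorem}\label{sharp}
Suppose that one of the following holds:

(i) some $a_i$ is odd;

(ii) some $a_i$ is at least $2(b_1+\cdots+b_c)$;

(iii) $r\le2$.

\noindent Then
\[\Min(\ba;\bb)=\|\cN(\ba;\bb)\|=|\MT(\ba;\bb)|.\]
Moreover, there is one configuration that has exactly $|\cN_\delta|$ real classes
of winding number $\delta$ for every $\delta$, all of them simple.
\end{theorem}
\begin{proof}
By Theorem \ref{main}, it suffices to find a configuration with exactly $|\MT|$
real classes, all simple. Let $a'$ be the multiplicity singled out in (i) or (ii).
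In case (iii), let $a'=a_r$, or $a'=0$ if $r=0$. If $a'>d-1$ there are no solutions
at all, and there is nothing to prove. Otherwise, place the point of multiplicity
$a'$ at $\infty$ and work in $\Omega^{(d-1,d-1-a')}$.

Let $\sum_aP_a\chi_a$ be the product of the $\chi_{a_i}$ over the other real
points, and let $\sum_BQ_B\chi_B=\prod_j\chi_{b_j}$. The coefficients $P_a$ and $Q_B$
are nonnegative. By \eqref{cg},
\begin{equation}\label{mtsum}
\MT(\ba;\bb)=\sum_{a,B}P_aQ_B\,\sigma(a,B).
\end{equation}

Place the $w_j$ at $-\ii+\ep Y$ and the other real points at $\ep'Y'$. Here $Y$ and
$Y'$ consist of real points, and $Y'$ is ordered so as to give the required cyclic
order. By Theorem \ref{known}, the solutions of $Y$ and $Y'$ are simple and real.
There are $Q_B$ solutions of $Y$ in the cell $\Omega^\mu$ with $\mu_1-\mu_2=B$, and
$P_a$ solutions of $Y'$ in the cell $\Omega^\la$ with $\la_1-\la_2=a$.

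Apply Proposition \ref{collide}(3) at $-\ii$ and then at $0$, choosing first $\ep$
and then $\ep'$ small. By Lemma \ref{four}, the real classes are simple, and their
number is
\[\sum_{a,B}P_aQ_B\,|\sigma(a,B)|.\]
In view of \eqref{mtsum}, it remains to check that the nonzero $\sigma(a,B)$ which
occur all have the same sign. If $a+a'\ge2B$, then $J(a,B)$ is empty or has largest
element $B$, so $\sigma(a,B)\ge0$. If $a+a'<2B$, then $J(a,B)$ has $\min(a,a')+1$
elements, the largest being $(a+a')/2$.

In case (i) both $a$ and $a'$ are odd, so $\sigma(a,B)=0$ whenever $a+a'<2B$. In
case (ii) the inequality $a+a'<2B$ never holds. In case (iii) only one value of $a$
occurs, and by case (i) we may assume that $a$ and $a'$ are even. If
$\sigma(a,B)\neq0$, then it equals its first term $(-1)^{B-|a-a'|/2}$. All $B$ with
$Q_B\ne0$ have the same parity, so this sign is constant.

Finally, an orientation-preserving real M\"obius transformation carries these
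points to a configuration in the sense of Section 2.
\end{proof}

\begin{corollary}
If all real critical points are simple, then $\Min(\ba;\bb)=|\MT(\ba;\bb)|$,
whatever the multiplicities of the nonreal critical points.
\end{corollary}
\begin{proof}
Use (i) if $r>0$, and (iii) if $r=0$.
\end{proof}

\section{Critical points of even multiplicity}

Suppose now that $a_i=2\alpha_i$ for all $i$. Then every real solution is monotone
on $\RP$, and the winding polynomial can be computed in a commutative ring. Regard
$\chi_B$ as a polynomial in $X=u+u^{-1}$. Let $p$ be a variable, and define the
$\C[p^{\pm1}]$-linear functional $L$ by $L(\chi_B)=p^{B+1}$.

\begin{proposition}\label{mono}
Put
\[M(p)=L\Big(\prod_{j=1}^c\chi_{b_j}\prod_{i=1}^r
(\chi_{\alpha_i}-p\chi_{\alpha_i-1})\Big).\]
Then $|\cN_\delta|$ is the absolute value of the coefficient of $p^\delta$ in $M(p)$,
and $|\MT|=|M(1)|$.
\end{proposition}
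\begin{proof}
By Lemma \ref{plane}, $\bar h_{B+1}=\bar h_1\bar h_B+y^2\bar h_{B-1}$. By
\eqref{even}, the product defining $\cN$ therefore lies in the commutative
polynomial ring $\cR[\bar h_1,y]$. Write it as $\sum_B\phi_B(v)\bar h_By^{d-1-B}$. The
second formula in \eqref{even} gives $\cN=\pm\sum_B\phi_B(v)v^{B+1}$.

Now substitute $\bar h_1=X$, $y=\ii$ and $v=-\ii p$. Then $\bar h_B$ becomes $\chi_B$,
and $h_{2\alpha}$ becomes $\chi_\alpha-p\chi_{\alpha-1}$. Hence
\[M(p)=\sum_B\phi_B(v)\,\ii^{d-1-B}(\ii v)^{B+1}=\pm\ii^d\,\cN(-\ii p).\]
The last claim follows from Proposition \ref{spec}.
\end{proof}

We apply this with all $\alpha_i=1$. Put $M_{r,B}=L(\chi_B(X-p)^r)$. Since
$X\chi_B=\chi_{B+1}+\chi_{B-1}$ for $B\ge1$, we have
\begin{equation}\label{stable}
M_{r,B}=p^{B+1-r}\quad(B\ge r),\qquad \deg M_{r,B}\le 2r\quad(B<r).
\end{equation}

\begin{example}\label{ex2}
Let $\ba=(2,2,2,2)$. The values of $L$ on $X,X^2,\dots,X^5$ are
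\[p^2,\quad p^3+p,\quad p^4+2p^2,\quad p^5+3p^3+2p,\quad p^6+4p^4+5p^2.\]
They give $M_{4,1}=-3p^2$. From $X^4\chi_3=\chi_7+4\chi_5+6\chi_3+4\chi_1$ we get
$L(X^4\chi_3)=p^4(p+p^{-1})^4-1$, and so $M_{4,3}=0$.

For $\bb=(5,4)$ we have $d=14$ and
$\chi_5\chi_4=\chi_1+\chi_3+\chi_5+\chi_7+\chi_9$. Thus
\[M(p)=-2p^2+p^4+p^6 .\]
Here $\MT=0$. Yet every configuration has at least four real classes: two of
winding number $2$, one of winding number $4$ and one of winding number $6$.

The bound \eqref{mt} also fails to be sharp when the nonreal critical points are
simple. For $\bb=(1^7)$ we have $d=12$ and $X^7=\chi_7+6\chi_5+14\chi_3+14\chi_1$.
So $M(p)=-36p^2+p^4$, and $\Min\ge37$, while $|\MT|=35$.
\end{example}

Let $T_j$ be the constant term of $(u+1+u^{-1})^j$, so that
$T_0,T_1,\dots=1,1,3,7,19,\dots$.

\begin{theorem}\label{notsharp}
Let $r\ge5$ be odd, and put $m=\sum_{j=1}^{r-1}(-1)^jT_j$. For $\ba=(2^r)$ and
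$\bb=(m,m)$,
\[\MT(\ba;\bb)=0\qquad\text{and}\qquad\Min(\ba;\bb)\ge2m+1-3r.\]
The last quantity tends to infinity with $r$.
\end{theorem}
\begin{proof}
The difference $T_{j+1}-T_j$ is twice the coefficient of $u$ in $(u+1+u^{-1})^j$.
Grouping the terms of $m$ in pairs gives
\[m\ge T_{r-1}-T_{r-2}\ge2\binom{r-2}{(r-1)/2}.\]
So $m\ge r-1$, and $m$ grows exponentially with $r$.

Let $L_1$ be the functional $L$ at $p=1$. Then $L_1((2-X)\chi_B)$ is $1$ for $B=0$
and $0$ otherwise. Write $(X-1)^r=1-(2-X)K$, where $K=\sum_{j=0}^{r-1}(X-1)^j$. Since
$\chi_m^2=\chi_0+\chi_2+\cdots+\chi_{2m}$, the value $M(1)$ is $m+1$ minus the
coefficient of $\chi_0$ in $\chi_m^2K$. By \eqref{cg}, this is the coefficient of
$\chi_m$ in $\chi_mK$. As $\deg K\le m$, it is the constant term of $K$ as a Laurent
polynomial in $u$, namely $\sum_{j=0}^{r-1}(-1)^jT_j=m+1$. Hence $M(1)=0$, and
$\MT=0$.

On the other hand, $M(p)=M_{r,0}+M_{r,2}+\cdots+M_{r,2m}$. By \eqref{stable}, the
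coefficient of $p^\delta$ is $1$ for every even $\delta$ with
$2r<\delta\le2m+1-r$. The positive coefficients therefore add up to at least
$(2m+1-3r)/2$. Since $M(1)=0$, the negative ones have the same total in absolute
value. Proposition \ref{mono} and Theorem \ref{main} complete the proof.
\end{proof}

For $r=5$ we get $m=14$ and $d=34$, with at least $14$ real classes in every
configuration.

\begin{remark}
Theorem \ref{sharp} leaves the value of $\Min(\ba;\bb)$ undetermined only when
$r\ge3$ and all $a_i$ are even and smaller than $2(b_1+\cdots+b_c)$. Example
\ref{ex2} and Theorem \ref{notsharp} show that the Mukhin--Tarasov bound is not the
answer in this range. We do not know whether $\|\cN\|$ is always attained there.
\end{remark}

\end{document}
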